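\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\Tr}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\ints}{\int_{\R^6}}
\newcommand{\jv}{\langle v\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[BGK model with physical collision frequency]{Global existence of spherically symmetric solutions for the BGK model with physical collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider the BGK model in three space dimensions with collision frequency $\rho T^\beta$, $0\le\beta\le 1/2$, a range which runs from Maxwell molecules to hard spheres. We construct a global renormalized solution for every spherically symmetric initial datum with finite mass, energy, entropy and second spatial moment. The datum may be arbitrarily large, may contain vacuum, and need not vanish near the origin. For such frequencies, data of this generality had been treated only in a slab and for $\beta=0$. The proof rests on a third moment estimate away from the origin. We derive it from a multiplier which is convex in the radial velocity and carries an exponential weight in the Lagrangian mass coordinate.
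\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for the BGK model \cite{BGK} in which the collision frequency depends on the state of the gas:
\begin{equation}\label{main}
\pa_t f+v\cdot\nabla_x f=\nu_f\big(\M(f)-f\big),\qquad f(0,x,v)=f_0(x,v).
\end{equation}
The unknown $f(t,x,v)\ge0$ is the density of particles at time $t\ge0$, position $x\in\R^3$ and velocity $v\in\R^3$. Its density, bulk velocity and temperature are given by
\[
\rho_f=\intr f\,dv,\qquad \rho_fU_f=\intr vf\,dv,\qquad 3\rho_fT_f=\intr|v-U_f|^2f\,dv,
\]
and
\[
\M(f)=\frac{\rho_f}{(2\pi T_f)^{3/2}}\exp\Big(-\frac{|v-U_f|^2}{2T_f}\Big)
\]
is the Maxwellian with the same fields, so that
\begin{equation}\label{cancel}
\intr\big(\M(f)-f\big)(1,v,|v|^2)\,dv=0.
\end{equation}
The collision frequency is $\nu_f=\nu(\rho_f,T_f)$. We assume throughout that
\begin{equation}\label{nu}
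\nu \text{ is locally Lipschitz on }(0,\infty)^2,\qquad 0\le\nu(\rho,T)\le\Lambda\rho\,(1+\sqrt T)
\end{equation}
for some $\Lambda>0$. Where $\rho_f=0$, we set $U_f$, $T_f$, $\nu_f$ and $\M(f)$ equal to zero. Where $\rho_f>0$ we have $T_f>0$, since $f$ is a function.

Since collisions are binary, the physical frequency is proportional to the density. The usual choice is $\nu=\rho T^\beta$, which gives the viscosity $T^{1-\beta}$. Maxwell molecules correspond to $\beta=0$, hard spheres to $\beta=1/2$, and the other hard potentials to the values in between. All of these satisfy \eqref{nu}.

Whether \eqref{main} has global solutions for large data with such a frequency is a basic open question for this model; see the discussion in \cite[Section 1.3]{CS}. The obstacle does not arise for the Boltzmann equation. The gain term depends on $T_f$, hence on the second velocity moment, for which the conservation laws give boundedness but no compactness. If energy escapes to infinite velocities along a sequence of approximate solutions, the limit relaxes to a Maxwellian with the wrong temperature.\newline

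{\bf History 1: Constant collision frequency:} For $\nu=1$, Perthame \cite{P} excluded this loss by a multiplier which bounds the third velocity moment locally in space and time (see also \cite{LP}). He obtained global solutions for data with finite mass, energy, entropy and second spatial moment. Weighted $L^\infty$ bounds and uniqueness were proved in \cite{PP}. The multiplier argument needs the second moment of the relaxation term to be integrable. This follows from the energy bound when $\nu$ is bounded, but not when $\nu$ grows with the density.\newline

{\bf History 2: Physical collision frequency:} In three space dimensions the available results are perturbative. Solutions near a global Maxwellian were constructed on the torus in \cite{Y} and in bounded domains in \cite{CKP}. Large amplitudes with small relative entropy are allowed in \cite{BKLY}, and small data near vacuum are treated in \cite{PY}.

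The closest earlier work is that of Choi and Song \cite{CS}. They prove the existence of global renormalized solutions for large data in a slab, for $\nu=\rho$. Using the one-dimensional interaction functional of Bony \cite{Bony} and Cercignani \cite{Cer}, they bound the space-time integral of $\nu_f\rho_fT_f$. From this bound they propagate a superlinear function of the energy. Their theorem covers neither higher space dimensions nor frequencies which grow with the temperature.

\subsection{Main result} We use the following notation.
\begin{itemize}
\item $\Tr=\pa_t+v\cdot\nabla_x$, $\jv=(1+|v|^2)^{1/2}$, and $z_+=\max\{z,0\}$.
\item $L^1_2$ is the space $L^1(\R^3;\jv^2dv)$.
\item For $0<s<1$, $A_s$ is the shell $\{x\in\R^3: s\le|x|\le1/s\}$.
\item A function $f(x,v)$ is \emph{spherically symmetric} if $f(Ox,Ov)=f(x,v)$ a.e.\ for every rotation $O$. It need not be isotropic in $v$.
\item $C$ and $c$ are positive constants which may change from line to line.
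\end{itemize}
Our solution concept is that of DiPerna and Lions \cite{DL}.

\begin{definition}\label{def}
A function $f\ge0$ is a renormalized solution of \eqref{main} if
\begin{itemize}
\item[(i)] $f\in C([0,\infty);L^1(\R^6))$, $f(0)=f_0$, and $\jv^2f\in L^\infty(0,\infty;L^1(\R^6))$;
\item[(ii)] $\nu_f\M(f)/(1+f)$ and $\nu_ff/(1+f)$ belong to $L^1_{loc}([0,\infty)\times\R^6)$;
\item[(iii)] for every $\gamma\in C^1([0,\infty))$ with $|\gamma'(z)|\le C/(1+z)$,
\[
\Tr\gamma(f)=\gamma'(f)\,\nu_f\big(\M(f)-f\big)\quad\text{in }\mathcal D'((0,\infty)\times\R^6).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm}
Assume \eqref{nu}. Let $f_0\ge0$ be spherically symmetric with
\[
\ints\big(1+|x|^2+|v|^2+|\ln f_0|\big)f_0\,dxdv<\infty.
\]
Then \eqref{main} has a spherically symmetric renormalized solution $f$ with the following properties.
\begin{itemize}
\item[(i)] The total mass is conserved, the total energy does not exceed its initial value, and
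\[
\pa_t\rho_f+\nabla_x\cdot(\rho_fU_f)=0,\qquad \pa_t(\rho_fU_f)+\nabla_x\cdot\intr v\otimes v\,f\,dv=0
\]
in $\mathcal D'((0,\infty)\times\R^3)$.
\item[(ii)] For every $t\ge0$,
\[
\ints f(t)\ln f(t)\,dxdv+\int_0^t\!\!\ints\nu_f\big(\M(f)-f\big)\ln\frac{\M(f)}{f}\,dxdvdt'\le\ints f_0\ln f_0\,dxdv,
\]
where the second integrand is zero wherever $\nu_f=0$.
\item[(iii)] For every $0<s<1$,
\[
\int_0^\infty\!\!\int_{A_s}\Big(\nu_f\rho_fT_f+\intr|v|^3f\,dv\Big)dxdt\le C_s,
\]
where $C_s$ depends only on $s$, $\Lambda$, and the mass and energy of $f_0$.
\end{itemize}
\end{theorem}

\begin{remark}
We know of no earlier existence theorem for arbitrarily large data with $\nu=\rho T^\beta$ in more than one space dimension. Theorem \ref{thm} does not settle the problem for data without symmetry. It also does not assert uniqueness or conservation of the total energy.
\end{remark}

The approach used in a slab meets two difficulties here. First, the gas may focus at the origin. Bony's estimate degenerates there, and we have no global bound on $\nu_f\rho_fT_f$ with which to propagate an energy weight. Second, Bony's estimate controls a quantity of the size of $\rho_f^2T_f$, whereas for hard spheres $\nu_f\rho_fT_f=\rho_f^2T_f^{3/2}$. We deal with both by means of the multiplier
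\begin{equation}\label{mult}
a(|x|)\,e^{\lambda m(t,|x|)}\big(w+w_+^2\big),\qquad w=\frac{x\cdot v}{|x|},\qquad m(t,r)=\int_{|y|<r}\rho_f\,dy,
\end{equation}
where $a$ is nondecreasing and vanishes near the origin. After integration in $v$, each of its transport terms is nonnegative. The term produced by $m$ is an interaction term of Bony type with one extra power of the velocity. For large $\lambda$ it dominates the negative part of the collision term, whatever the total mass. This use of a bounded exponential weight is in the spirit of Alinhac's ghost weight \cite{Al}.

The multiplier \eqref{mult} bounds the outgoing energy flux. Conservation of energy then bounds the incoming flux, and the mirror image of \eqref{mult} completes the bound on $\nu_f\rho_fT_f$ in $A_s$. At that point a multiplier of Perthame's type gives the third moment. Near the origin we only need the energy to be small on average in time, which follows from Morawetz's multiplier \cite{Mo}.\newline

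Section 2 contains the auxiliary lemmas, including the pointwise inequality behind \eqref{mult}. In Section 3 we introduce a regularized equation. We solve it in Section 4 and prove the uniform estimates in Section 5. In Section 6 we remove the regularization.

\section{Preliminaries: Auxiliary lemmas}

Set
\[
k(w)=w+w_+^2,\qquad B(w,W)=w_+^2-W_+^2-2W_+(w-W).
\]
Thus $B(\cdot,W)$ is the difference between the convex function $k$ and its tangent at $W$. In particular,
\begin{equation}\label{B}
B\ge0,\qquad B(w,W)+B(-w,-W)=(w-W)^2.
\end{equation}
For $0\le g\in L^1_2$ with $\rho_g>0$ and a unit vector $e$, we define
\[
I_e(g)=\intr\big((v-U_g)\cdot e\big)\,k(v\cdot e)\,g\,dv,\qquad N_e(g)=\intr B(v\cdot e,U_g\cdot e)\,\M(g)\,dv.
\]
By \eqref{B},
\begin{equation}\label{N}
N_e(g)\ge0,\qquad N_e(g)+N_{-e}(g)=\rho_gT_g.
\end{equation}
The following inequality is the only place where the exponent $1/2$ in \eqref{nu} is essential. It involves no symmetry.

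\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. If $g$ and $e$ are as above and $0\le\kappa\le\Lambda\rho_g(1+\sqrt{T_g})$, then $I_e(g)\ge0$ and
\[
\kappa\intr k(v\cdot e)\big(\M(g)-g\big)\,dv+C_0\Lambda\rho_gI_e(g)\ge\frac12\kappa N_e(g).
\]
\end{lemma}

\begin{proof}
We drop $g$ from the notation and write $w=v\cdot e$, $W=U\cdot e$ and $B=B(w,W)$. Since $\int(w-W)g\,dv=0$, we have $I_e=P+J$, where
\[
P=\intr(w-W)^2g\,dv\le3\rho T,\qquad J=\intr(w-W)(w_+^2-W_+^2)\,g\,dv\ge0.
\]
By \eqref{cancel},
\begin{equation}\label{kB}
\intr k(w)\big(\M(g)-g\big)\,dv=N_e-\intr Bg\,dv.
\end{equation}
We claim that
\begin{equation}\label{cases}
(w_++|W|)\,B\le2(w-W)(w_+^2-W_+^2).
\end{equation}
Indeed, the possible signs give the following values:
\[
\begin{array}{l|c|c}
 & B & (w-W)(w_+^2-W_+^2)\\ \hline
W\le0,\ w\le0 & 0 & 0\\
W\le0,\ w>0 & w^2 & (w+|W|)\,w^2\\
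W>0,\ w\ge0 & (w-W)^2 & (w+W)(w-W)^2\\
W>0,\ w<0 & W(W+2|w|) & (W+|w|)\,W^2
\end{array}
\]
and \eqref{cases} holds in each row. Now let
\[
c_0=\frac1{\sqrt{2\pi}}\int_1^\infty(\xi-1)^2e^{-\xi^2/2}\,d\xi,\qquad \eta=\frac{c_0}{14}<1,\qquad \Gamma=\{v:w_++|W|\ge\eta\sqrt T\}.
\]

\noindent$\bullet$ {\bf Contribution of $\Gamma$:} By \eqref{B} and \eqref{cases},
\begin{equation}\label{Gam}
(1+\sqrt T)\int_\Gamma Bg\,dv\le P+\frac2\eta J\le\frac2\eta I_e.
\end{equation}

\noindent$\bullet$ {\bf Contribution of $\Gamma^c$:} This set is empty unless $|W|<\eta\sqrt T$, which we therefore assume. On $\Gamma^c$,
\[
B=w_+^2+W_+^2-2W_+w\le\eta^2T+2\eta\sqrt T\,|w|\le3\eta^2T+2\eta\sqrt T\,|w-W|.
\]
The Cauchy--Schwarz inequality gives $\int_{\Gamma^c}Bg\,dv\le(3\eta^2+2\sqrt3\,\eta)\rho T\le7\eta\rho T$. On the other hand, for all $w$,
\[
B\ge(w-W_+)_+^2\ge(w-W-\sqrt T)_+^2.
\]
Under $\M(g)/\rho$, the variable $(w-W)/\sqrt T$ is a standard Gaussian, so $N_e\ge c_0\rho T$. Hence
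\begin{equation}\label{Gamc}
\int_{\Gamma^c}Bg\,dv\le\frac12N_e.
\end{equation}
The lemma follows from \eqref{kB}, \eqref{Gam} and \eqref{Gamc}, with $C_0=2/\eta$.
\end{proof}

For general test functions we have a two-sided bound.

\begin{lemma}\label{taylor}
If $0\le g\in L^1_2$ and $\varphi\in C^2(\R^3)$ has bounded Hessian, then
\[
\Big|\intr\varphi\,\big(\M(g)-g\big)\,dv\Big|\le3\|\nabla^2\varphi\|_{L^\infty}\,\rho_gT_g.
\]
\end{lemma}

\begin{proof}
By \eqref{cancel} we may subtract from $\varphi$ its first order Taylor polynomial at $U_g$. The remainder is at most $\frac12\|\nabla^2\varphi\|_{L^\infty}|v-U_g|^2$ in absolute value.
\end{proof}

We next record two standard inequalities related to the entropy.

\begin{lemma}\label{elem}
\emph{(1)} For $z,y\ge0$, we have $z\ln z+yz+e^{-y}\ge0$ and $z|\ln z|\le z\ln z+2yz+2e^{-y}$.

\noindent\emph{(2)} If $K\ge2$ and $M>Kz>0$, then $M\le\frac2{\ln K}(M-z)\ln\frac Mz$.
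\end{lemma}

\begin{proof}
For (1), the minimum of $z\ln z+yz$ over $z\ge0$ is $-e^{-y-1}$. For (2), we have $M-z\ge M/2$ and $\ln(M/z)\ge\ln K$.
\end{proof}

Finally, we recall the $L^1$ form of the velocity averaging lemma.

\begin{lemma}\label{avg}\emph{\cite{GLPS,DL}}
Suppose that $(g_n)$ and $(\Tr g_n)$ are bounded and uniformly integrable in $L^1$ on each bounded subset of $(0,t_*)\times\R^6$. Then, for $\varphi\in C_c(\R^3)$ and $S>0$, the sequence $\intr g_n\varphi\,dv$ is relatively compact in $L^1((0,t_*)\times\{|x|<S\})$.
\end{lemma}

\section{Global existence for a regularized equation}

We regularize only the collision frequency, so that \eqref{cancel} is preserved. For $0<\e<1$, let $\zeta_\e(\rho,U,T)$ be a Lipschitz function with values in $[0,1]$ and compact support in $\Omega=(0,\infty)\times\R^3\times(0,\infty)$. We require that it depends on $U$ only through $|U|$, and that
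\[
\zeta_\e=1\quad\text{if }\ \e\le\rho\le1/\e,\quad \e\le T\le1/\e,\quad |U|\le1/\e.
\]
Put $\nu_\e(x,g)=1_{\{|x|<1/\e\}}\,\zeta_\e(\rho_g,U_g,T_g)\,\nu_g$. The regularized problem is
\begin{equation}\label{reg}
\Tr f_\e=\nu_\e(x,f_\e)\big(\M(f_\e)-f_\e\big),\qquad f_\e(0)=f_{0,\e},
\end{equation}
with the spherically symmetric datum
\[
f_{0,\e}=\min\{f_0,1/\e\}\,1_{\{|x|^2+|v|^2<1/\e\}}+\e e^{-|x|^2-|v|^2}.
\]
We have $f_{0,\e}\to f_0$ a.e.\ and $f_{0,\e}\le f_0+e^{-|x|^2-|v|^2}$. By dominated convergence and Lemma \ref{elem} (1), the mass, the second moments in $x$ and $v$, and the entropy of $f_{0,\e}$ are bounded and converge to those of $f_0$. We write
\[
\E=\ints\jv^2\big(f_0+e^{-|x|^2-|v|^2}\big)\,dxdv,
\]
and we abbreviate
\[
\nu_\e=\nu_\e(x,f_\e),\qquad G_\e=\nu_\e\M(f_\e),\qquad d_\e=\nu_\e\big(\M(f_\e)-f_\e\big)\ln\frac{\M(f_\e)}{f_\e}\ge0.
\]

\begin{proposition}\label{prop}
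$(1)$ Problem \eqref{reg} has a global, positive, spherically symmetric solution. It conserves the total mass and energy, satisfies the local conservation laws of mass and momentum, and obeys
\begin{equation}\label{H}
\ints f_\e(t)\ln f_\e(t)\,dxdv+\int_0^t\!\!\ints d_\e\,dxdvdt'=\ints f_{0,\e}\ln f_{0,\e}\,dxdv.
\end{equation}
Moreover, with $C$ independent of $\e$,
\begin{equation}\label{apriori}
\sup_{t\ge0}\ints\big(1+|x-tv|^2+|v|^2+|\ln f_\e|\big)f_\e\,dxdv+\int_0^\infty\!\!\ints d_\e\,dxdvdt\le C.
\end{equation}

\noindent$(2)$ The solution satisfies the following estimates.
\begin{itemize}
\item Local energy estimate: for every $s>0$,
\begin{equation}\label{mor}
\int_0^\infty\!\!\int_{|x|<s}\intr|v|^2f_\e\,dvdxdt\le3s\E.
\end{equation}
\item Thermal and third moment estimate: for every $0<s<1$,
\begin{equation}\label{third}
\int_0^\infty\!\!\int_{A_s}\Big(\nu_\e\rho_{f_\e}T_{f_\e}+\intr|v|^3f_\e\,dv\Big)dxdt\le C_s,
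\end{equation}
where $C_s$ depends only on $s$, $\Lambda$ and $\E$.
\end{itemize}
\end{proposition}

The two parts are proved in the next two sections. There $\e$ is fixed, and we write $f$, $\nu$, $\rho$, $U$, $T$ for $f_\e$, $\nu_\e$, $\rho_{f_\e}$, $U_{f_\e}$, $T_{f_\e}$.

\section{Proof of Proposition \ref{prop} (1): Existence of $f_\e$}

\noindent{\bf Step A. Construction of the solution:} Let $L$ be an upper bound for $\nu_\e(x,g)$ over all $x$ and $g$. For $0\le g\in L^1_2$, set
\[
F(x,g)=\nu_\e(x,g)\M(g)+\big(L-\nu_\e(x,g)\big)g\ge0.
\]
We check that $F$ is Lipschitz in $g$ for the $L^1_2$ norm, uniformly in $x$. The moments $\int(1,v,|v|^2)g\,dv$ are bounded linear functions of $g$. The passage from these moments to $(\rho_g,U_g,T_g)$ is a diffeomorphism from an open subset of $\R^5$ onto $\Omega$. As functions of the moments, $\nu_\e\in\R$ and $\nu_\e\M\in L^1_2$ are locally Lipschitz and compactly supported in that open set. Hence they are globally Lipschitz.

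It remains to consider $\nu_\e(x,g)g$. If $\nu_\e(x,g)\ne0$, then $\|g\|_{L^1_2}\le C_\e$, and so
\[
\|\nu_\e(x,g)g-\nu_\e(x,h)h\|_{L^1_2}\le C_\e|\nu_\e(x,g)-\nu_\e(x,h)|+L\|g-h\|_{L^1_2}.
\]
The case $\nu_\e(x,h)\neq0$ is symmetric, and otherwise the left side vanishes.

Equation \eqref{reg} reads $\Tr f+Lf=F(x,f)$, with $F(x,0)=0$. Free transport is a strongly continuous group of positive isometries of $L^1(\R^3_x;L^1_2)$. Picard iteration in Duhamel's formula therefore gives a unique nonnegative solution in $C([0,\infty);L^1(\R^3_x;L^1_2))$. The problem is invariant under rotations, so uniqueness implies spherical symmetry.\newline

\noindent{\bf Step B. Pointwise bounds:} Write $h^\sharp(t,x,v)=h(t,x+tv,v)$. For a.e.\ $(x,v)$ and all $t\ge0$,
\begin{equation}\label{exp}
f_\e^\sharp(t)=f_{0,\e}\,e^{-\int_0^t\nu_\e^\sharp}+\int_0^tG_\e^\sharp(t')\,e^{-\int_{t'}^t\nu_\e^\sharp}\,dt'.
\end{equation}
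The cut-offs give $\nu_\e\le L$ and $G_\e\le C_\e e^{-c_\e(|x|^2+|v|^2)}$, and $f_{0,\e}$ lies between two Gaussians. Consequently, for every $t_*>0$,
\begin{equation}\label{gauss}
c\,e^{-C(|x|^2+|v|^2)}\le f\le Ce^{-c(|x|^2+|v|^2)}\qquad(0\le t\le t_*),
\end{equation}
with constants depending on $\e$ and $t_*$.\newline

\noindent{\bf Step C. Conservation laws and entropy:} Let $\psi(t,x,v)$ be locally Lipschitz, with $\psi$ and $\Tr\psi$ of at most polynomial growth. We apply the product rule along almost every characteristic and use \eqref{gauss}, to get
\begin{equation}\label{green}
\Big[\ints f\psi\,dxdv\Big]_{t=0}^{t=t_*}=\int_0^{t_*}\!\!\ints\Big(f\,\Tr\psi+\nu\big(\M(f)-f\big)\psi\Big)dxdvdt.
\end{equation}
With \eqref{cancel}, this yields the local conservation laws. It also yields the conservation of $\int f\psi\,dxdv$ for $\psi=1$, $|v|^2$ and $|x-tv|^2$.

By \eqref{gauss}, we may integrate the identity $\Tr(f\ln f)=(1+\ln f)\nu(\M(f)-f)$. Since $\ln\M(f)$ is a linear combination of $1$, $v$ and $|v|^2$, we obtain \eqref{H}. Finally, \eqref{apriori} follows from \eqref{H} and Lemma \ref{elem} (1) with $y=|x-tv|^2+|v|^2$. \qed

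\section{Proof of Proposition \ref{prop} (2): Uniform-in-$\e$ estimates on $f_\e$}

In this section $C_s$ depends only on $s$, $\Lambda$ and $\E$. We apply \eqref{green} on $[0,t_*]$. No constant will depend on $t_*$, so we may let $t_*\to\infty$ at the end. We write $\iint$ for integration in $(t,x)\in(0,t_*)\times\R^3$, and $\iiint$ when $v$ is integrated as well. A subscript restricts the range of $x$. We also write
\[
r=|x|,\qquad e=\frac xr,\qquad w=v\cdot e,\qquad \tau^2=|v|^2-w^2,\qquad W=U\cdot e,
\]
so that
\begin{equation}\label{char}
\Tr r=w,\qquad \Tr w=\frac{\tau^2}r.
\end{equation}
Recall that $\int\jv^2f(t)\,dxdv\le\E$ for all $t$.\newline

\noindent$\bullet$ {\bf Local energy estimate:} Take $\psi=x\cdot v/\phi$ with $\phi=(s^2+r^2)^{1/2}$. Then $|\psi|\le|v|\le\jv^2/2$, the collision term in \eqref{green} vanishes, and
\[
\Tr\psi=\frac{\tau^2}\phi+\frac{s^2w^2}{\phi^3}\ge\frac{|v|^2}{3s}\,1_{\{r<s\}}.
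\]
This proves \eqref{mor}.\newline

\noindent$\bullet$ {\bf The weighted interaction inequality:} Let $m(t,r)=\int_{|y|<r}\rho(t,y)\,dy$, so that $0\le m\le\E$. By spherical symmetry, $\rho$ and $W$ depend only on $(t,r)$. The continuity equation then gives
\[
\pa_rm=4\pi r^2\rho,\qquad \pa_tm=-4\pi r^2\rho W.
\]
By \eqref{gauss}, $m$ is Lipschitz on $[0,t_*]\times[0,\infty)$, and
\begin{equation}\label{Tm}
\Tr m=4\pi r^2\rho\,(w-W).
\end{equation}
This identity is our only use of the symmetry.

Fix $0<s<1$ and set $\lambda=C_0\Lambda/(\pi s^2)$, with $C_0$ from Lemma \ref{key}. Let $a(r)$ be smooth with bounded derivative, $0\le a\le1$, and $a=0$ on $[0,s/2]$. For $\sigma=\pm1$, we take in \eqref{green}
\[
\psi=a(r)\,e^{\sigma\lambda m}\,k(\sigma w).
\]
Since $|\psi|\le2e^{\lambda\E}\jv^2$, the left side of \eqref{green} is at most $C_s$. By \eqref{char} and \eqref{Tm}, the right side equals
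\begin{align*}
&\iiint e^{\sigma\lambda m}\Big(a'\,w\,k(\sigma w)+\sigma a\,k'(\sigma w)\frac{\tau^2}r\Big)f\\
&\qquad+\iint a\,e^{\sigma\lambda m}\Big(4\pi\lambda r^2\rho\,I_{\sigma e}(f)+\nu\intr k(\sigma w)\big(\M(f)-f\big)\,dv\Big).
\end{align*}
On the support of $a$ we have $4\pi\lambda r^2\ge C_0\Lambda$. Also $0\le\nu\le\Lambda\rho(1+\sqrt T)$. Lemma \ref{key}, applied in the direction $\sigma e$, therefore gives
\begin{equation}\label{inter}
\frac12\iint a\,e^{\sigma\lambda m}\,\nu N_{\sigma e}(f)+\iiint e^{\sigma\lambda m}\Big(a'\,w\,k(\sigma w)+\sigma a\,k'(\sigma w)\frac{\tau^2}r\Big)f\le C_s.
\end{equation}
Each of the remaining steps proves a bound for every $s\in(0,1)$, and uses the earlier ones with $s/2$ in place of $s$. We fix a smooth function $\chi(r)$ with $0\le\chi\le1$, equal to $1$ on $[s,1/s]$ and supported in $[s/2,2/s]$.\newline

\noindent$\diamond$ {\bf The outgoing energy flux:} In \eqref{inter}, take $\sigma=1$ and choose $a$ with $a'>0$ on $(s/2,\infty)$. We have
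\[
e^{\lambda m}\ge1,\qquad wk(w)=w^2+w_+^3,\qquad k'(w)=1+2w_+,
\]
so all terms in \eqref{inter} are nonnegative. On $[s,1/s]$, the functions $a$, $a'$ and $a/r$ are bounded from below by a positive constant. Since $w_+|v|^2=w_+^3+w_+\tau^2$, we obtain
\begin{equation}\label{out}
\iint_{A_s}\nu N_e(f)+\iiint_{A_s}w_+|v|^2f\le C_s.
\end{equation}

\noindent$\diamond$ {\bf The incoming energy flux:} In \eqref{green}, take $\psi=|v|^2\int_0^r\chi(r')\,dr'$. The collision term vanishes by \eqref{cancel}, and so
\[
\Big|\iiint\chi\,w|v|^2f\Big|\le C_s.
\]
Now $|w|=2w_+-w$. Using \eqref{out} on $A_{s/2}$, we find $\iiint\chi|w||v|^2f\le C_s$. Together with \eqref{mor}, applied to the ball of radius $1/s$, this gives
\begin{equation}\label{flux}
\iiint_{A_s}(1+|w|)\,|v|^2f\le C_s.
\end{equation}

\noindent$\diamond$ {\bf The thermal estimate:} In \eqref{inter}, take $\sigma=-1$ and $a=\chi$. Then $e^{-\lambda\E}\le e^{-\lambda m}\le1$, and
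\[
\Big|\chi'\,w\,k(-w)-\chi\,k'(-w)\frac{\tau^2}r\Big|\le C_s(1+|w|)\,|v|^2\,1_{A_{s/2}}(x).
\]
By \eqref{flux} on $A_{s/2}$, the second integral in \eqref{inter} is bounded in absolute value by $C_s$. Hence $\iint_{A_s}\nu N_{-e}(f)\le C_s$. Adding \eqref{out} and recalling \eqref{N}, we arrive at
\begin{equation}\label{therm}
\iint_{A_s}\nu\rho T\le C_s.
\end{equation}

\noindent$\bullet$ {\bf Third moment estimate:} In \eqref{green}, take $\psi=\chi(r)\,w\jv$. By \eqref{char},
\[
\Tr\psi=\chi'w^2\jv+\chi\frac{\tau^2\jv}r.
\]
We have $w^2\jv\le(1+|w|)|v|^2$, and the Hessian of $v\mapsto w\jv$ has norm at most $3$. Lemma \ref{taylor} then gives
\[
\iiint\chi\frac{\tau^2\jv}rf\le C_s+C_s\iiint_{A_{s/2}}(1+|w|)|v|^2f+9\iint_{A_{s/2}}\nu\rho T\le C_s,
\]
where we used \eqref{flux} and \eqref{therm}. Since $|v|^3\le|w||v|^2+\tau^2\jv$, this bound, \eqref{flux} and \eqref{therm} prove \eqref{third}. \qed

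\section{Global existence of renormalized solutions}

We now prove Theorem \ref{thm}. Take $\e_n\to0$ and write $f_n$, $\nu_n$, $G_n$, $d_n$, $\rho_n$, $f_{0,n}$ for the corresponding quantities. We work on a time interval $(0,t_*)$ and on balls, with $t_*$ and the radii ranging over the integers. Subsequences are extracted by a diagonal argument and are not relabeled. The use of the entropy dissipation and of the exponential formula follows the ideas of \cite{DL}.

\subsection{Weak compactness of $f_n$ and $\nu_n$}
By \eqref{apriori} and the Dunford--Pettis theorem, we may assume that $f_n\rightharpoonup f$ in $L^1((0,t_*)\times\R^6)$. For a measurable set $D\subset(0,t_*)\times\R^3$ and $R>0$,
\[
\int_D\rho_n\,dxdt\le\int_{D\times\{|v|\le R\}}f_n\,dvdxdt+\frac{t_*\E}{R^2},
\]
so $(\rho_n)$ is uniformly integrable. With $E_n=\int|v|^2f_n\,dv$, assumption \eqref{nu} gives
\begin{equation}\label{nun}
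\nu_n\le\Lambda\big(\rho_n+\sqrt{\rho_nE_n}\big).
\end{equation}
By the Cauchy--Schwarz inequality, $(\nu_n)$ is bounded and uniformly integrable in $L^1((0,t_*)\times\R^3)$. Finally, Lemma \ref{elem} (2) shows that for every $K\ge2$, at each point,
\begin{equation}\label{split}
\text{either}\quad G_n\le K\nu_nf_n\qquad\text{or}\quad G_n\le\frac{2d_n}{\ln K}.
\end{equation}

\subsection{Strong compactness of the macroscopic fields}
For $\delta>0$, let $g_n=\delta^{-1}\ln(1+\delta f_n)$. By \eqref{split},
\[
|\Tr g_n|\le\frac{G_n+\nu_nf_n}{1+\delta f_n}\le\frac{K+1}\delta\,\nu_n+\frac{2d_n}{\ln K}\qquad\text{for every }K\ge2.
\]
In view of \eqref{apriori}, $(\Tr g_n)$ is bounded and uniformly integrable on bounded sets. Since $0\le g_n\le f_n$, Lemma \ref{avg} applies to $g_n$. Moreover,
\[
0\le f_n-g_n\le\delta Rf_n+f_n1_{\{f_n>R\}}\qquad\text{for every }R>0,
\]
so $\sup_n\|f_n-g_n\|_{L^1}\to0$ as $\delta\to0$. It follows that $\int f_n\varphi\,dv\to\int f\varphi\,dv$ in $L^1((0,t_*)\times\{|x|<S\})$ for all $\varphi\in C_c(\R^3)$ and $S>0$.

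We now use Proposition \ref{prop} (2) to control large velocities. For $S>1$ and $0<s<1/S$,
\[
\int_0^{t_*}\!\!\int_{|x|<S}\int_{|v|>R}|v|^2f_n\,dvdxdt\le3s\E+\frac{C_s}R.
\]
The same bound holds for $f$ by weak convergence. Choosing first $s$ small and then $R$ large, we conclude that
\begin{equation}\label{mom}
\intr(1,v,v\otimes v)f_n\,dv\to\intr(1,v,v\otimes v)f\,dv\quad\text{in }L^1((0,t_*)\times\{|x|<S\}).
\end{equation}
We may assume that this convergence also holds a.e.

On the set $\{\rho_f>0\}$, the fields of $f_n$ converge a.e.\ to $(\rho_f,U_f,T_f)\in\Omega$. At such a point the cut-offs in $\nu_n$ equal one for large $n$. Thus $\nu_n\to\nu_f$ there, and $\M(f_n)\to\M(f)$ for every $v$.

On the set $\{\rho_f=0\}$, we have $\nu_n\to0$ a.e.\ by \eqref{nun}. Since $\int\M(f_n)\,dv=\rho_n$, we also have $\M(f_n)\to0$ there in $L^1_{loc}$, and we may assume a.e. Putting $G=\nu_f\M(f)$ and using Vitali's theorem, we obtain
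\begin{equation}\label{ae}
G_n\to G\quad\text{a.e.},\qquad \nu_n\to\nu_f\quad\text{a.e.\ and in }L^1((0,t_*)\times\{|x|<S\}).
\end{equation}

\subsection{Convergence of the gain term along characteristics}
We have no local $L^1$ bound for $G_n$, so we argue along individual characteristics. Let $\mathcal B\subset\R^6$ be a ball. The map $(t,x,v)\mapsto(t,x+tv,v)$ preserves measure and sends $(0,t_*)\times\mathcal B$ to a bounded set. By \eqref{ae}, we may therefore assume that
\begin{equation}\label{line1}
\int_0^{t_*}|\nu_n-\nu_f|^\sharp\,dt\to0\quad\text{and}\quad\int_0^{t_*}\nu_f^\sharp\,dt<\infty\qquad\text{for a.e. }(x,v).
\end{equation}
Define
\[
Y_n(x,v)=f_n^\sharp(t_*)\exp\int_0^{t_*}\nu_n^\sharp\,dt.
\]
Formula \eqref{exp} shows that
\begin{equation}\label{Yn}
\sup_{0\le t\le t_*}f_n^\sharp(t)\le Y_n,\qquad\int_0^{t_*}G_n^\sharp\,dt\le Y_n.
\end{equation}
Both $f_n^\sharp(t_*)$ and $\int_0^{t_*}\nu_n^\sharp\,dt$ are bounded in $L^1(\mathcal B)$. Chebyshev's inequality then gives, for $R\ge2$,
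\begin{equation}\label{cheb}
\big|\{Y_n>R\}\cap\mathcal B\big|\le\frac C{\ln R},
\end{equation}
with $C$ independent of $n$ and $R$. By Fatou's lemma and \eqref{line1}, $\liminf Y_n<\infty$ a.e. A second use of Fatou's lemma, in \eqref{Yn}, gives
\begin{equation}\label{Gint}
\int_0^{t_*}G^\sharp\,dt<\infty\qquad\text{for a.e. }(x,v).
\end{equation}

Let $\ell>0$. On a characteristic with $Y_n\le R$, the alternative \eqref{split} and \eqref{Yn} imply
\[
(G_n-\ell)_+\le\frac{2d_n}{\ln K}+KR\,\nu_n1_{\{\nu_n>\ell/(KR)\}}.
\]
We integrate this inequality and let first $\ell\to\infty$ and then $K\to\infty$. By \eqref{apriori} and the uniform integrability of $(\nu_n)$, we get for each fixed $R$
\begin{equation}\label{tail}
\lim_{\ell\to\infty}\ \sup_n\int_{\mathcal B\cap\{Y_n\le R\}}\int_0^{t_*}(G_n^\sharp-\ell)_+\,dtdxdv=0.
\end{equation}
Now write
\[
|G_n-G|\le\big|\min\{G_n,\ell\}-\min\{G,\ell\}\big|+(G_n-\ell)_+ +(G-\ell)_+,
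\]
and integrate along characteristics. For fixed $\ell$, the first integral tends to zero in $L^1(\mathcal B)$, by \eqref{ae} and bounded convergence. As $\ell\to\infty$, the second tends to zero in measure on $\mathcal B$, uniformly in $n$, by \eqref{cheb} and \eqref{tail}. The third tends to zero a.e.\ as $\ell\to\infty$, by \eqref{Gint}. Hence $\int_0^{t_*}|G_n-G|^\sharp\,dt\to0$ in measure on $\mathcal B$, and we may assume that
\begin{equation}\label{line2}
\int_0^{t_*}|G_n-G|^\sharp\,dt\to0\qquad\text{for a.e. }(x,v).
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thm}}
Define $h$ by
\begin{equation}\label{limit}
h^\sharp(t)=f_0\,e^{-\int_0^t\nu_f^\sharp}+\int_0^tG^\sharp(t')\,e^{-\int_{t'}^t\nu_f^\sharp}\,dt'.
\end{equation}
Comparing this with \eqref{exp}, we find
\[
\sup_{0\le t\le t_*}|f_n^\sharp-h^\sharp|\le|f_{0,n}-f_0|+\int_0^{t_*}|G_n-G|^\sharp\,dt+\Big(f_0+\int_0^{t_*}G^\sharp\,dt\Big)\int_0^{t_*}|\nu_n-\nu_f|^\sharp\,dt.
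\]
The right side tends to zero for a.e.\ $(x,v)$, by \eqref{line1}, \eqref{Gint} and \eqref{line2}. By \eqref{apriori}, the functions $f_n^\sharp(t)$ are uniformly integrable and tight, uniformly in $n$ and $t$. By Fatou's lemma, so are the functions $h^\sharp(t)$. Egorov's theorem now gives $f_n\to h$ in $C([0,t_*];L^1(\R^6))$. Therefore $h=f$. In particular $f$ is spherically symmetric, $f(0)=f_0$, and $f_n(t)\to f(t)$ a.e.\ for each $t$.\newline

\noindent$\bullet$ {\bf The renormalized equation:} Condition (i) of Definition \ref{def} follows from the convergence just proved and Fatou's lemma. Next, $\nu_ff/(1+f)\le\nu_f$, and \eqref{split} with $K=2$ gives
\[
\frac{G_n}{1+f_n}\le2\nu_n+\frac{2d_n}{\ln2}.
\]
Fatou's lemma yields condition (ii). By \eqref{limit} with $h=f$, for a.e.\ $(x,v)$ the function $f^\sharp$ is absolutely continuous in $t$, and
\[
\pa_t\gamma(f^\sharp)=\big(\gamma'(f)\,\nu_f(\M(f)-f)\big)^\sharp.
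\]
The right side is locally integrable by condition (ii). Multiplying by a test function and using Fubini's theorem, we obtain condition (iii).\newline

\noindent$\bullet$ {\bf Conservation laws and estimates:} Conservation of mass follows from the convergence in $L^1$, and the energy inequality from Fatou's lemma. The local conservation laws pass to the limit by \eqref{mom}. This proves Theorem \ref{thm} (i).

For (ii), let $y=(1+|x|^2+|v|^2)^{1/2}$. By \eqref{apriori} and the convergence in $L^1$, we have $\int yf_n(t)\,dxdv\to\int yf(t)\,dxdv$. We apply Fatou's lemma to $f_n\ln f_n+yf_n+e^{-y}$, which is nonnegative by Lemma \ref{elem} (1), and to $d_n$. Then \eqref{H} gives the entropy inequality.

Finally, (iii) follows from \eqref{third} and Fatou's lemma, because $\nu_n\rho_nT_{f_n}\to\nu_f\rho_fT_f$ a.e.\ on $\{\rho_f>0\}$. This completes the proof. \qed

\end{document}
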